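\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\RR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Maximal intersections and inner parallel bodies]{Maximal Intersections and Inner Parallel Bodies: Between F\'ary--R\'edei and Blaschke}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A40, 52A39, 52A15}
\keywords{Maximal intersection; K\"ovner--Besicovitch measure of symmetry; Blaschke body; John ellipsoid; Isotropic measures}

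\begin{abstract}
For a convex body $K\subset\RR^n$, let $\sigma(K)$ be the largest fraction of its volume covered by a translate of $-K$, and let $\beta(K)=(|K|/|\nabla K|)^{n-1}$, where $\nabla K$ is the Blaschke body. We prove that in every dimension $\sigma$ and $\beta$ have the same minimum and the same minimizers. Hence the F\'ary--R\'edei conjecture, that simplices minimize $\sigma$, is equivalent to the statement that simplices have the largest Blaschke body. We use this to prove that every convex body in $\RR^3$ contains a centrally symmetric body with at least $2/5$ of its volume. The conjectured constant is $1/2$, and the classical one is $2/9$. The equivalence is a case of a general principle which turns mixed volume inequalities into inclusions with no loss in the constant. For ellipsoids, the principle shows that the surface area measure of an extremal body is a John measure. The conjecture itself remains open.
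\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $K\subset\RR^n$, $n\ge2$, be a convex body, that is, a compact convex set with non-empty interior, and write $|K|$ for its volume. A maximal intersection problem asks how much of $K$ can be captured by a member of a given family of bodies. Artstein-Avidan and Katzin \cite{AK} studied this for ellipsoids of a fixed volume, and showed that the extremal position of a symmetric body carries an explicit isotropic measure. In a much older problem of this kind the family consists of the translates of $-K$. The quantity
\[
\sigma(K)=\max_{x\in\RR^n}\frac{|K\cap(x-K)|}{|K|}
\]
is the \emph{K\"ovner--Besicovitch measure of symmetry} of $K$. It is the relative volume of the largest centrally symmetric convex subset of $K$.

In the plane $\sigma\ge2/3$, with equality only for triangles (K\"ovner, Besicovitch \cite{Bes}, F\'ary \cite{Far}). In 1950, F\'ary and R\'edei \cite{FR} computed $\sigma$ for simplices. The value is $1/2$ for $n=3$, and $(2/e+o(1))^n$ as $n\to\infty$. The following conjecture carries their names; see \cite{Gru}.

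\begin{conjecture}[F\'ary--R\'edei]\label{conj:FR}
Among convex bodies in $\RR^n$, simplices minimize $\sigma$.
\end{conjecture}

It is open for all $n\ge3$. Stein \cite{Ste} proved that $\sigma\ge2^{-n}$. This was improved for large $n$ by Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}, and then by Campos, van Hintum, Morris and Tiba \cite{CHMT}, whose estimate combined with the slicing theorem \cite{KL} gives $\sigma\ge2^{-n}e^{cn}$. In $\RR^3$, the best published bound that we know of is $2/9$. It comes from the inscribed parallelepiped of Bielecki and Radziszewski \cite{BR}.

A second way to symmetrize $K$ uses its surface area measure $S_K$. The \emph{Blaschke body} $\nabla K$ is the origin-symmetric convex body with
\[
S_{\nabla K}=\tfrac12\,(S_K+S_{-K}).
\]
The Kneser--S\"uss inequality gives $|\nabla K|\ge|K|$; see \cite{Sch}. The sharp upper bound for $|\nabla K|/|K|$ would be the analogue, for Blaschke addition, of the Rogers--Shephard inequality. To our knowledge it is unknown for $n\ge3$. We put
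\[
\beta(K)=\left(\frac{|K|}{|\nabla K|}\right)^{n-1}.
\]
It is easy to see that $\sigma(K)\le\beta(K)$. Our first result is that the two extremal problems are nevertheless the same.

\begin{thm}\label{thm:equiv}
For every $n\ge2$, the functionals $\sigma$ and $\beta$ have the same minimum over convex bodies in $\RR^n$, and they attain it at exactly the same bodies. In particular, Conjecture \ref{conj:FR} holds in $\RR^n$ if and only if simplices maximize $|\nabla K|/|K|$ in $\RR^n$.

Moreover, if $K$ is a minimizer, then every largest centrally symmetric convex subset of $K$ is homothetic to $\nabla K$, and the measure $\min(S_K,S_{-K})$ is supported on at most $n$ pairs of antipodal points.
\end{thm}

To bound $\sigma$ from below directly, one has to fit a symmetric body inside $K$. By Theorem \ref{thm:equiv}, it is enough to find a symmetric body whose support function is small \emph{on average} with respect to $S_K$. Such a body need not fit inside $K$, no center has to be chosen, and the condition is linear under Minkowski addition. Our second result uses this freedom.

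\begin{thm}\label{thm:three}
Every convex body $K\subset\RR^3$ contains a centrally symmetric convex body of volume at least $\frac25|K|$. Also, $|\nabla K|\le\sqrt{5/2}\,|K|$.
\end{thm}

For a tetrahedron the corresponding constants are $1/2$ and $\sqrt2$.

Theorem \ref{thm:equiv} is a case of a general principle, for which we need some notation. We write $V_1(K,Z)=\frac1n\int h_Z\,dS_K$ for the first mixed volume, where $h_Z$ is the support function of $Z$. We write
\[
K\ominus Z=\{x: x+Z\subset K\}
\]
for the inner parallel set of $K$ relative to $Z$.

\begin{defn}\label{def:additive}
A family $\cC$ of non-empty compact convex subsets of $\RR^n$ is \emph{additive} if it is closed in the Hausdorff metric, is invariant under translations and positive dilations, contains a convex body, and has the following property. For all $Z,W\in\cC$ there is $Y\in\cC$ with
\begin{equation}\label{eq:additive}
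Y\subset Z+W,\qquad |Y|^{1/n}\ge|Z|^{1/n}+|W|^{1/n}.
\end{equation}
For such a family and a convex body $K$, define
\[
\sigma_\cC(K)=\max_{Z\in\cC,\ Z\subset K}\frac{|Z|}{|K|},\qquad
\beta_\cC(K)=\sup_{Z\in\cC,\ |Z|>0}\frac{|Z|\,|K|^{n-1}}{V_1(K,Z)^n}.
\]
A class $\cK$ of convex bodies is \emph{$\cC$-hereditary} if $K\ominus Z\in\cK$ whenever $K\in\cK$, $Z\in\cC$ and $K\ominus Z$ has non-empty interior.
\end{defn}

The centrally symmetric sets form an additive family, by the Brunn--Minkowski inequality. So do the translates of the sets invariant under a given group of linear maps. The ellipsoids, including degenerate ones, form another. Indeed, for positive semidefinite $A,B$ we have $(A+B)B_2^n\subset AB_2^n+BB_2^n$, and $\det^{1/n}$ is superadditive.

The class of all convex bodies is hereditary for every $\cC$. So are the polytopes with at most $N$ facets, and the polytopes whose facet normals lie in a given set.

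\begin{thm}\label{thm:principle}
Let $\cC$ be an additive family. For every convex body $K$,
\begin{equation}\label{eq:principle}
\inf_Z\beta_\cC(K\ominus Z)\ \le\ \sigma_\cC(K)\ \le\ \beta_\cC(K),
\end{equation}
where the infimum is over those $Z\in\cC$ for which $K\ominus Z$ has non-empty interior.

On every $\cC$-hereditary class, $\sigma_\cC$ and $\beta_\cC$ have the same infimum and the same minimizers. If $K$ is a minimizer and $Z\subset K$ is a member of $\cC$ of maximal volume, then $Z$ attains the supremum defining $\beta_\cC(K)$, and $h_Z=h_K$ on the support of $S_K$.
\end{thm}

For ellipsoids, this links the John position to the minimal surface area position. Let $J(K)$ be the John ellipsoid of $K$, let $S(K)$ be the surface area, and let $\kappa_n=|B_2^n|$.

\begin{cor}\label{cor:john}
Let $\cK$ be a class of convex bodies which is hereditary for the family of ellipsoids. Then
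\[
\inf_{K\in\cK}\frac{|J(K)|}{|K|}=\inf_{K\in\cK}\ \sup_{T\in SL_n}\frac{n^n\kappa_n|K|^{n-1}}{S(TK)^n}.
\]
If $K\in\cK$ attains this infimum and is in John position, then $S_K$ is an isotropic measure supported on $\partial K\cap S^{n-1}$.
\end{cor}

Ball \cite{Bal} deduced his reverse isoperimetric inequality from his bound on volume ratios. The right-hand inequality in \eqref{eq:principle} is his observation. Corollary \ref{cor:john} shows that the deduction can be reversed, in every hereditary class.

\begin{rem}
Following the volume along inner parallel bodies is a classical technique, used by Bol, Hadwiger and Diskant to estimate inradii; see \cite[Chapter 7]{Sch}. There one subtracts multiples of a fixed body. Here the subtracted body is chosen anew at each step, and the pieces are reassembled by \eqref{eq:additive}. We have not found the left-hand inequality in \eqref{eq:principle} in the literature.

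We do not prove Conjecture \ref{conj:FR} in any dimension $n\ge3$, and we do not improve the exponential rate in high dimensions.
\end{rem}

Section \ref{sec:prelim} collects facts on mixed volumes and proves a lemma on very asymmetric bodies. The main theorems are proved in Section \ref{sec:proofs}. In Section \ref{sec:remarks} we show that the sharp exponential rate would follow from a conjectural inequality for the parallel facets of a polytope.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts, all of which are in \cite{Sch}.
\begin{itemize}
\item Mixed volumes are symmetric, Minkowski linear, monotone and translation invariant in each argument.
\item For convex bodies $K,Z$, Minkowski's inequality states that
\begin{equation}\label{eq:mink}
V_1(K,Z)^n\ge|K|^{n-1}|Z|,
\end{equation}
with equality only if $K$ and $Z$ are homothetic.
\item A finite measure on $S^{n-1}$ with barycenter $0$, not concentrated on a great subsphere, is the surface area measure of a convex body. This body is unique up to translation.
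\end{itemize}

We first identify $\beta$ as a functional of the type in Definition \ref{def:additive}.

\begin{lem}\label{lem:blaschke}
If $\cC$ is the family of centrally symmetric compact convex sets, then $\sigma_\cC=\sigma$ and $\beta_\cC=\beta$. The supremum defining $\beta_\cC(K)$ is attained exactly at the homothets of $\nabla K$.
\end{lem}

\begin{proof}
A subset of $K$ which is symmetric about $x/2$ lies in $K\cap(x-K)$. This gives the first identity. If $Z=-Z$, then $h_Z$ is even, so
\[
V_1(K,Z)^n=V_1(\nabla K,Z)^n\ge|\nabla K|^{n-1}|Z|.
\]
Equality holds exactly when $Z$ is homothetic to $\nabla K$.
\end{proof}

Directly from the definition, $(K\ominus Z)+Z\subset K$ and $(K\ominus Z)\ominus W=K\ominus(Z+W)$. The next lemma describes one small step of our argument.

\begin{lem}\label{lem:step}
Let $\cC$ be an additive family, let $L$ be a convex body, and suppose that $0<c^n<\beta_\cC(L)$ with $c>0$. Then there is $W\in\cC$ such that $L\ominus W$ has non-empty interior and
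\[
|W|^{1/n}+c\,|L\ominus W|^{1/n}>c\,|L|^{1/n}.
\]
\end{lem}

\begin{proof}
Choose $W_0\in\cC$ with $|W_0|^{1/n}>c\,V_1(L,W_0)\,|L|^{1/n-1}$. For $\varepsilon>0$,
\[
L\ominus\varepsilon W_0=\bigcap_{u\in S^{n-1}}\{x:\langle x,u\rangle\le h_L(u)-\varepsilon h_{W_0}(u)\}.
\]
By Aleksandrov's variational lemma \cite[Lemma 7.5.3]{Sch}, the volume of this set is $|L|-\varepsilon nV_1(L,W_0)+o(\varepsilon)$. Therefore
\[
|\varepsilon W_0|^{1/n}+c|L\ominus\varepsilon W_0|^{1/n}-c|L|^{1/n}
=\varepsilon\Big(|W_0|^{1/n}-cV_1(L,W_0)|L|^{1/n-1}\Big)+o(\varepsilon).
\]
This is positive for small $\varepsilon$, and we take $W=\varepsilon W_0$.
\end{proof}

The remaining two lemmas are needed for Theorem \ref{thm:three}. The first says that a very asymmetric body is squeezed between two simplices. Stability results of this type are known; see for example \cite{Bor,BGG}. We need an explicit bound for the volumes, so we include a proof.

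\begin{lem}\label{lem:simplices}
Let $K\subset\RR^n$ be a convex body and let $a=V_1(K,-K)/|K|$. Then $a\le n$. If $a>n-1$, there are simplices $T\subset K\subset\Delta$ with
\[
|T|\ge(a-n+1)\,|\Delta|.
\]
\end{lem}

\begin{proof}
Assume that $0$ is an interior point of $K$, and write $h=h_K$. Consider the compact set
\[
A=\left\{\left(\frac{u}{h(u)},\frac{h(-u)}{h(u)}\right):u\in S^{n-1}\right\}\subset\RR^n\times\RR.
\]
Averaging against the probability measure $h\,dS_K/(n|K|)$ shows that $(0,a)\in\conv A$. Let $a'\ge a$ be maximal with $(0,a')\in\conv A$. This point lies in a supporting hyperplane of $\conv A$. By Carath\'eodory's theorem there are unit vectors $u_0,\dots,u_n$ and weights $\lambda_i\ge0$ of sum $1$ with
\[
\sum_i\lambda_i\frac{u_i}{h(u_i)}=0,\qquad\sum_i\lambda_i\frac{h(-u_i)}{h(u_i)}=a'.
\]
The affine functions $\ell_i(x)=\lambda_i\big(1-\langle x,u_i\rangle/h(u_i)\big)$ are non-negative on $K$, and their sum is identically $1$. Let $v_i$ be a maximum point of $\ell_i$ on $K$, so that $\ell_i(v_i)=\lambda_i\big(1+h(-u_i)/h(u_i)\big)$.

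The matrix $M=(\ell_j(v_i))_{j,i=0}^n$ has non-negative entries and column sums $1$, and $\tr M=1+a'$. Its eigenvalues $\mu_0,\dots,\mu_n$ thus lie in the closed unit disc, and
\[
\sum_k(1-\operatorname{Re}\mu_k)=n-a'\le n-a.
\]
All terms of this sum are non-negative, so $a\le n$. If $a>n-1$, each term is also less than $1$. Hence
\[
|\det M|\ge\prod_k\operatorname{Re}\mu_k\ge1-\sum_k(1-\operatorname{Re}\mu_k)\ge a-n+1>0.
\]
In particular, $x\mapsto(\ell_0(x),\dots,\ell_n(x))$ is an affine bijection onto the hyperplane of vectors with coordinate sum $1$. So $\Delta=\{x:\ell_j(x)\ge0\text{ for all }j\}$ is a simplex containing $K$, and the $\ell_j$ are its barycentric coordinates. The simplex $T=\conv\{v_0,\dots,v_n\}\subset K$ has volume $|\det M|\,|\Delta|$.
\end{proof}

In $\RR^3$ we write $V(\cdot,\cdot,\cdot)$ for the mixed volume, so that $V_1(K,Z)=V(K,K,Z)$. For a tetrahedron $T$, let $O_T\subset T$ be the convex hull of the midpoints of its edges. It is a centrally symmetric octahedron.

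\begin{lem}\label{lem:octa}
For every tetrahedron $T$,
\[
|O_T|=\tfrac12|T|,\qquad V(T,O_T,O_T)=|T|,\qquad V(T,-T,O_T)=3|T|.
\]
\end{lem}

\begin{proof}
By affine invariance we may take
\[
T=\conv\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\}.
\]
Then $O=O_T=\conv\{\pm e_1,\pm e_2,\pm e_3\}$, with $|T|=8/3$ and $|O|=4/3$.

The eight facets of $O$ have area $\sqrt3/2$. The function $h_T$ equals $\sqrt3$ on four of their unit normals and $1/\sqrt3$ on the other four. Hence $V(T,O,O)=\frac13(6+2)=|T|$.

The body $T-T$ is the cuboctahedron whose vertices are the permutations of $(\pm2,\pm2,0)$. It has six square facets of area $8$, on whose normals $h_O=1$. It has eight triangular facets of area $2\sqrt3$, on whose normals $h_O=1/\sqrt3$. Thus
\[
2V(T,T,O)+2V(T,-T,O)=V(T-T,T-T,O)=\tfrac13(48+16)=8|T|.
\]
Since $O\subset T$ meets every facet of $T$, we have $V(T,T,O)=|T|$, and the last identity follows.
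\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We begin with the general principle. The idea is to maximize the sum of what has already been placed inside $K$ and what we expect to place in the room that is left.

\begin{proof}[Proof of Theorem \ref{thm:principle}]
If $Z\subset K$, then $V_1(K,Z)\le|K|$. This gives $\sigma_\cC(K)\le\beta_\cC(K)$.

For the other inequality we may assume that the infimum in \eqref{eq:principle} is positive. Fix $c>0$ with $c^n$ smaller than this infimum. For $Z\in\cC$ with $K\ominus Z\neq\emptyset$, put
\[
\Phi(Z)=|Z|^{1/n}+c\,|K\ominus Z|^{1/n}.
\]
The function $\Phi$ is translation invariant, so it is enough to consider it on the compact set $\{Z\in\cC:Z\subset K\}$.

On this set $\Phi$ is upper semicontinuous. Indeed, let $Z_j\to Z$. The sets $K\ominus Z_j$ are non-empty and lie in $K-K$, so every subsequence of them has a further subsequence converging to some compact convex set $L$. Then $L+Z\subset K$, that is, $L\subset K\ominus Z$. By continuity of volume, $\limsup|K\ominus Z_j|\le|K\ominus Z|$. Hence $\Phi$ attains its maximum at some $Z\in\cC$ with $Z\subset K$.

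We claim that $L=K\ominus Z$ has empty interior. Otherwise $c^n<\beta_\cC(L)$, and we may take $W$ as in Lemma \ref{lem:step}. Let $Y\subset Z+W$ be as in \eqref{eq:additive}. Then $K\ominus Y\supset L\ominus W\ne\emptyset$, and
\[
\Phi(Y)\ge|Z|^{1/n}+|W|^{1/n}+c|L\ominus W|^{1/n}>|Z|^{1/n}+c|L|^{1/n}=\Phi(Z).
\]
This contradicts the choice of $Z$, and proves the claim.

Since $\cC$ is closed and invariant under dilations and translations, it contains every single point $\{x\}$. Therefore
\[
|Z|^{1/n}=\Phi(Z)\ge\Phi(\{x\})=c\,|K|^{1/n}.
\]
So $\sigma_\cC(K)\ge c^n$, and \eqref{eq:principle} follows.

Now let $\cK$ be a hereditary class. By \eqref{eq:principle}, the two functionals have the same infimum $m$ on $\cK$. If $\beta_\cC(K)=m$, then also $\sigma_\cC(K)=m$.

Conversely, suppose that $K\in\cK$ satisfies $\sigma_\cC(K)=m<\beta_\cC(K)$. Then $m>0$, because $\cC$ contains a convex body. Apply Lemma \ref{lem:step} to $K$ with $c=m^{1/n}$, and let $W$ be the resulting set. The body $K\ominus W$ belongs to $\cK$, so it contains some $Z\in\cC$ with $|Z|^{1/n}\ge c|K\ominus W|^{1/n}$. Then $Z+W\subset K$, and by \eqref{eq:additive} there is $Y\in\cC$ inside $K$ with
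\[
|Y|^{1/n}\ge|W|^{1/n}+c|K\ominus W|^{1/n}>c|K|^{1/n}.
\]
This contradicts $\sigma_\cC(K)=m$. So the minimizers coincide.

Finally, let $K$ be a minimizer and let $Z\subset K$ be a largest member of $\cC$. Then
\[
m=\frac{|Z|}{|K|}\le\frac{|Z|\,|K|^{n-1}}{V_1(K,Z)^n}\le\beta_\cC(K)=m.
\]
Hence $Z$ attains the supremum, and $\int(h_K-h_Z)\,dS_K=0$. The integrand is continuous and non-negative, so it vanishes on the support of $S_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The functional $\sigma$ is continuous and affine invariant. By John's theorem and Blaschke's selection theorem, it attains its minimum. Everything except the last assertion now follows from Theorem \ref{thm:principle} and Lemma \ref{lem:blaschke}.

Let $K$ be a minimizer, and suppose that the support of the even measure $\eta=\min(S_K,S_{-K})$ contains $n+1$ antipodal pairs. Choose Borel sets $U_0,\dots,U_n$ of positive $\eta$-measure such that the $2n+2$ sets $\pm U_i$ are disjoint. The $n+1$ vectors $\int_{U_i}u\,d\eta$ are linearly dependent. So there is a non-zero odd function
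\[
\psi=\sum_ic_i(\mathbf 1_{U_i}-\mathbf 1_{-U_i}),\qquad|c_i|\le\tfrac12,
\]
with $\int\psi(u)\,u\,d\eta=0$.

The measures $S_K\pm\psi\eta$ have barycenter $0$ and dominate $S_K/2$. They are therefore the surface area measures of convex bodies $K_\pm$. Since $\psi\eta$ is odd, $\nabla K_\pm=\nabla K$. The bodies $K_\pm$ have the same surface area as $K$ but a different surface area measure, so they are not homothetic to $K$. By \eqref{eq:mink},
\[
2|K|=V_1(K_+,K)+V_1(K_-,K)>|K|^{\frac1n}\Big(|K_+|^{\frac{n-1}n}+|K_-|^{\frac{n-1}n}\Big).
\]
Thus one of $K_\pm$ has smaller volume than $K$, and hence a smaller value of $\beta$. This is impossible, because $K$ minimizes $\beta$.
\end{proof}

In dimension three we use three test bodies. The difference body suffices unless $K$ is very asymmetric. In that case we use either the octahedron of a circumscribed tetrahedron, or the sum of the difference body and the octahedron of an inscribed tetrahedron.

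\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:equiv}, both assertions follow once we show that $\beta(K)\ge2/5$ for every convex body $K\subset\RR^3$. Normalize $|K|=1$. By Lemma \ref{lem:blaschke}, it is enough to find a centrally symmetric convex body $Z$ with
\begin{equation}\label{eq:goal}
|Z|\ge\tfrac25\,V(K,K,Z)^3.
\end{equation}
Put $a=V(K,K,-K)=V(K,-K,-K)$ and $C=K-K$. Then
\[
|C|=2+6a,\qquad V(K,K,C)=1+a.
\]
We have $1\le a\le3$, by \eqref{eq:mink} and Lemma \ref{lem:simplices}.

\smallskip\noindent\emph{Case 1: $a\le2.48$.} The function $(2+6a)/(1+a)^3$ is decreasing for $a>0$. Its value at $2.48$ is $16.88/42.144192>2/5$. So $Z=C$ satisfies \eqref{eq:goal}.

\smallskip
From now on $a>2.48$. Lemma \ref{lem:simplices} provides tetrahedra $T\subset K\subset\Delta$ with $|T|\ge(a-2)|\Delta|$.

\smallskip\noindent\emph{Case 2: $|\Delta|\le\sqrt5/2$.} Take $Z=O_\Delta$. Both $K$ and $Z$ lie in $\Delta$, so $V(K,K,Z)\le|\Delta|$. Hence
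\[
\frac{|Z|}{V(K,K,Z)^3}\ge\frac{1}{2|\Delta|^2}\ge\frac25.
\]

\smallskip\noindent\emph{Case 3: $|\Delta|>\sqrt5/2$.} Write $\tau=|T|$, so that $\tau\ge\frac{\sqrt5}2(a-2)$. Put $O=O_T$ and $v=V(K,K,O)$. Since $O\subset K$, we have $0\le v\le1$. Take $Z=C+O$. This body is centrally symmetric, and
\[
V(K,K,Z)=1+a+v.
\]
The octahedron $O$ is a translate of $-O$. Using this, the inclusion $T\subset K$ and Lemma \ref{lem:octa}, we get
\begin{align*}
V(C,C,O)&=2V(K,K,O)+2V(K,-K,O)\ge2v+6\tau,\\
V(C,O,O)&=2V(K,O,O)\ge2\tau.
\end{align*}
Consequently
\[
|Z|=|C|+3V(C,C,O)+3V(C,O,O)+|O|\ge2+6a+6v+\tfrac{49}2\tau.
\]
Since $\frac{49}{4}\sqrt5>27.39$, it remains to show that
\[
G(a,v)=2+6a+6v+27.39\,(a-2)-\tfrac25(1+a+v)^3
\]
is non-negative for $2.48\le a\le3$ and $0\le v\le1$. In this range
\[
\partial_vG=6-\tfrac65(1+a+v)^2<0,
\]
so we may take $v=1$. The function $G(a,1)$ is concave in $a$, and at the endpoints
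\[
G(2.48,1)=36.0272-35.9661568>0,\qquad G(3,1)=53.39-50>0.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:john}]
Let $\cC$ be the family of ellipsoids, so that $\sigma_\cC(K)=|J(K)|/|K|$. For $T\in SL_n$,
\[
V_1(K,T^{-1}B_2^n)=V_1(TK,B_2^n)=S(TK)/n.
\]
The first assertion is therefore a case of Theorem \ref{thm:principle}.

Let $K$ be a minimizer in John position. By the same theorem, $h_K=1$ on the support of $S_K$, so this support consists of contact points. Also, $B_2^n$ attains the supremum defining $\beta_\cC(K)$. Thus, for every symmetric matrix $A$ with $\tr A=0$, the function $t\mapsto\int\|e^{tA}u\|_2\,dS_K(u)$ has a minimum at $t=0$. As in Petty's theorem \cite{Pet}, differentiation gives $\int\langle u,Au\rangle\,dS_K(u)=0$. This means that $S_K$ is isotropic.
\end{proof}

\section{Remarks about the sharp exponential rate}\label{sec:remarks}

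Theorem \ref{thm:equiv} turns the exponential rate in Conjecture \ref{conj:FR} into a question about a single constant. The bound $\sigma\ge c^n$ holds in $\RR^n$ if and only if
\[
|\nabla K|^{\frac{n-1}n}\le c^{-1}|K|^{\frac{n-1}n}
\]
for all convex bodies $K\subset\RR^n$. The best value one can hope for in all dimensions is $c=2/e$. We describe an inequality which would give it.

For a polytope $P$, let $f_P(u)$ be the $(n-1)$-dimensional volume of its face with outer unit normal $u$. Let $L(x,y)=(x-y)/(\ln x-\ln y)$ be the logarithmic mean, with $L(x,x)=x$ and $L(x,0)=L(0,x)=0$.

\begin{conjecture}\label{conj:log}
For every $n$-dimensional polytope $P\subset\RR^n$,
\begin{equation}\label{eq:logmean}
\sum_{u\in S^{n-1}}h_P(u)\,L\big(f_P(u),f_P(-u)\big)\le n|P|.
\end{equation}
\end{conjecture}

Equality holds for centrally symmetric polytopes. The volumes of parallel sections of $P$ form a log-concave function, so each pair of parallel facets contributes at most $|P|$ to the sum. Hence \eqref{eq:logmean} holds when there are at most $n$ such pairs. We do not know how to prove it in general.

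\begin{prop}
If Conjecture \ref{conj:log} holds in $\RR^n$, then $\sigma(K)\ge(2/e)^n$ for every convex body $K\subset\RR^n$.
\end{prop}

\begin{proof}
The polytopes with no two parallel facets form a hereditary class. This class is dense, and $\sigma$ is continuous. By Theorem \ref{thm:principle}, it is enough to prove $\beta(P)\ge(2/e)^n$ for such a polytope $P$.

Let $P_t$ have surface area measure $(1-t)S_P+tS_{-P}$, and put $g(t)=|P_t|^{(n-1)/n}$. Then $\beta(P)=\big(g(0)/g(\frac12)\big)^n$. Define
\[
A(t)=\frac{V_1(P,P_t)}{|P_t|},\qquad B(t)=\frac{V_1(-P,P_t)}{|P_t|},
\]
so that $(1-t)A+tB=1$. Applying \eqref{eq:mink} to $P_s$ and $P_t$ gives
\[
g(s)\le g(t)\big(1+(s-t)(B(t)-A(t))\big).
\]
Hence $g$ is concave on $(0,1)$, and $g'/g=B-A$ almost everywhere. Taking $t=0$ shows also that $\limsup_{s\to0}g(s)\le g(0)$.

For $P_t$, inequality \eqref{eq:logmean} reads $(A+B)\,L(1-t,t)\le1$. So for $0<t<\frac12$,
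\[
B-A=\frac{A+B-2}{1-2t}\le\frac{L(1-t,t)^{-1}-2}{1-2t}.
\]
With $x=1-2t$ we have $L(1-t,t)^{-1}=2\sum_{k\ge0}x^{2k}/(2k+1)$. Integrating,
\[
\ln\frac{g(1/2)}{g(0)}\le\int_0^1\sum_{k\ge1}\frac{x^{2k-1}}{2k+1}\,dx=\sum_{k\ge1}\frac1{2k(2k+1)}=1-\ln2.
\]
Therefore $\beta(P)\ge(2/e)^n$.
\end{proof}

\end{document}
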